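\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\title{\textbf{A short proof of rigidity for semiconvex entire\\
solutions of Hessian quotient equations}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Qiu, Yan, Zhou and Zhu: for
$k-l\in\{1,2\}$, the only smooth admissible semiconvex solutions of
$\sigma_k(D^2u)/\sigma_l(D^2u)=1$ on $\R^n$ are quadratic. After a
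shifted Legendre transform, we combine a compactness argument with the
strong maximum principle. Neither a Jacobi inequality nor an interior
Hessian estimate is needed.
\end{abstract}

\section{Introduction}

Write $\sigma_j(A)$ for the $j$th elementary symmetric function of the
eigenvalues of $A\in\Sym(n)$, where $\sigma_0=1$ and $\sigma_j=0$ for
$j<0$ or $j>n$. We study entire solutions of
\[
 \frac{\sigma_k(D^2u)}{\sigma_l(D^2u)}=1,\qquad 0\le l<k\le n,
\]
that are admissible, meaning that $D^2u$ takes values in the
G{\aa}rding cone
\[
 \Gamma_k^n=\{A\in\Sym(n):\sigma_1(A)>0,\dots,\sigma_k(A)>0\}.
\]

The model for rigidity results is the J\"orgens--Calabi--Pogorelov
theorem, by which convex entire solutions of $\det D^2u=1$ are quadratic.
For $\sigma_2(D^2u)=1$, the same conclusion was reached by Chang--Yuan
\cite{CY} for almost convex solutions and by Shankar--Yuan \cite{SY2} for
semiconvex ones. Zhou--Zhu \cite{ZZ} obtained it for convex solutions of
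$\sigma_k(D^2u)=1$ with $3\le k<n$.

Among quotient equations, Bao--Chen--Guan--Ji \cite{BCGJ} treated convex
solutions of $\sigma_n/\sigma_l=1$ with quadratic growth, and Lu--Sroka
\cite{LS} deduced the semiconvex case of $\sigma_2/\sigma_1=1$ from
\cite{SY2}. The following general result is due to Qiu--Yan--Zhou--Zhu
\cite{QYZZ}. The purpose of this paper is to prove it more simply.

\begin{theorem}\label{thm:main}
Let $0\le l<k\le n$ with $k-l\in\{1,2\}$, and let $K\ge0$. If
$u\in C^\infty(\R^n)$ satisfies
\[
 D^2u\in\Gamma_k^n,\qquad
 \frac{\sigma_k(D^2u)}{\sigma_l(D^2u)}=1,\qquad D^2u\ge-KI,
\]
then $u$ is a quadratic polynomial.
\end{theorem}

By adding a variable as in \cite{QY}, one may restrict attention to
$F_{n,k}=\sigma_k/\sigma_{k-1}$. The proof in \cite{QYZZ}, like that in
\cite{SY2}, works with the Legendre transform
\begin{equation}\label{eq:legendre}
 w=\Bigl(u+\frac\kappa2|x|^2\Bigr)^*,\qquad \kappa=K+1.
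\end{equation}
It derives a Jacobi inequality from the quantitative concavity inequality
of Dong--Zhang \cite{DZ}, and uses it to split a blow-down of $w$. The
remaining factor is transformed back into a viscosity solution of a
quotient equation of lower order. That solution is smooth by Dirichlet
approximation and the interior Hessian estimate of Qiu--Yan \cite{QY}.
Induction and Savin's theorem \cite{Savin}, applied to a global extension
of the transformed operator, finish the argument.

We keep the transform, the polynomial form of the transformed equation,
and the induction on $k$ from \cite{QYZZ}. We run the induction, however,
in a class of $C^{1,1}$ solutions of the transformed equation, so that
limits need not be shown to be smooth everywhere. Moreover, instead of
blowing down, we rescale only up to a scale at which the solution is
still close to a quadratic. The limit is then smooth near the origin, and
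the ordinary concavity of $F_{n,k}$ suffices. There are three steps.

\medskip
\noindent\textit{1. A compact class of weak solutions.}
The Hessian of $w$ lies in an explicit compact set $\Sigma_{n,k}$. For
any $C^{1,1}$ function with Hessian in this set, the first derivatives
solve a uniformly elliptic equation in divergence form. Consequently the
class is closed under limits, and its members are smooth wherever they
are close to a quadratic.

\medskip
\noindent\textit{2. Positivity of the Hessian at regular points.}
A solution that agrees with a tangent plane along a ray splits off a
variable, and is quadratic by induction. Applying this to a nonquadratic
solution and to its blow-ups shows that the contact set through a regular
point is compact and contains no singular point. The strong maximum
principle for the smallest eigenvalue then makes the Hessian positive
there.

\medskip
\noindent\textit{3. Uniform positivity.}
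Around each regular point of a nonquadratic solution, we choose a scale
at which its distance to the quadratics equals a fixed small constant.
Limits of these rescalings are nonquadratic and regular at the origin.
Step~2 therefore improves itself to a bound $D^2w\ge cI$, and the
Evans--Krylov theorem gives a contradiction.

\medskip
Several ingredients have close precedents. McGonagle--Song--Yuan
\cite{MSY} and Liu \cite{Liu} proved Hessian estimates by compactness and
a constant rank argument for the Legendre transform, in cases where the
transformed equation is itself convex or concave. The area formula
argument ending Lemma~\ref{lem:positive} appears in \cite{Liu}. Zhou--Zhu
\cite{ZZ} exclude contact segments for convex solutions of $k$-Hessian
equations by rescaling, induction on dimension, small perturbation
regularity and the constant rank theorem, although they also rely on a
Jacobi inequality. Divergence structure was used together with the
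transform \eqref{eq:legendre} in \cite{SY1}. Apart from textbook analysis
and Schauder theory, our proof assumes only the classical facts listed in
Section~\ref{sec:prelim}.

Section~\ref{sec:transformed} contains the algebra of the transformed
equation. Steps 1, 2 and 3 are carried out in
Sections~\ref{sec:limits}, \ref{sec:positive} and \ref{sec:proof},
respectively.

\section{Preliminaries}\label{sec:prelim}

The eigenvalues of $M\in\Sym(n)$ are denoted by
$\mu_1(M)\le\dots\le\mu_n(M)$. For a function $G$ on $\Sym(n)$, we write
$DG=(G^{ij})$. The word quadratic refers to polynomials of degree at most
two.

\begin{lemma}\label{lem:sigma}
The cone $\Gamma_k^n$ is open, convex, and stable under addition of
nonnegative matrices. On this cone, $F_{n,k}$ is concave and homogeneous
of degree one, and $DF_{n,k}>0$. On all of $\Sym(n)$,
\begin{equation}\label{eq:newton}
 \sigma_{j-1}\sigma_{j+1}\le\frac{j}{j+1}\,\sigma_j^2\qquad(j\ge1).
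\end{equation}
For smooth $w$, we have $\sum_i\partial_i\bigl(\sigma_m^{ij}(D^2w)\bigr)=0$
for all $j$ and $m$.
\end{lemma}

\begin{proof}
See \cite{CNS,Spruck} for the cone and the quotient, and \cite{Reilly}
for the last identity. Inequality \eqref{eq:newton} is a weak form of
Newton's inequality.
\end{proof}

\begin{lemma}\label{lem:DGNM}
Let $(a^{ij})$ be symmetric and measurable, with eigenvalues in
$[\theta,\theta^{-1}]$ for some $\theta>0$. Let $f$ be a Lipschitz weak
solution of $\partial_i(a^{ij}f_j)=0$ in $\R^n$. Then
\begin{equation}\label{eq:DGNM}
 \|Df\|_{L^2(B_{1/2})}+\|f\|_{C^\gamma(B_{1/2})}\le C\sup_{B_1}|f|,
\end{equation}
where $\gamma,C>0$ depend only on $n,\theta$. If $f$ attains its maximum,
it is constant.
\end{lemma}

\begin{proof}
These are Caccioppoli's inequality, the De Giorgi--Nash estimate and the
strong maximum principle; see \cite[Chapter~8]{GT}.
\end{proof}

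\begin{lemma}\label{lem:hopf}
Let $q\ge0$, $b\ge0$ and $(a^{ij})>0$ be continuous on a connected open
set. Suppose that $a^{ij}\varphi_{ij}\le b|D\varphi|$ at every point
where a smooth function $\varphi$ touches $q$ from below. Then either
$q>0$ everywhere or $q\equiv0$.
\end{lemma}

\begin{proof}
This is Hopf's strong maximum principle in viscosity form; see \cite{BD}.
\end{proof}

\begin{lemma}\label{lem:EK}
Let $G:\Sym(n)\to\R$ be concave and uniformly elliptic. If $Du$ is
globally Lipschitz and $G(D^2u)=1$ almost everywhere in $\R^n$, then $u$
is quadratic.
\end{lemma}

\begin{proof}
By Bony's maximum principle, $u$ is a viscosity solution \cite{Lions}.
The functions $R^{-2}u(Rx)$, $R\ge1$, are uniformly bounded on $B_1$. The
Evans--Krylov theorem \cite[Theorem~6.6]{CC} thus gives
$[D^2u]_{C^\beta(B_{R/2})}\le CR^{-\beta}$ for some $\beta>0$. Let
$R\to\infty$.
\end{proof}

\section{The transformed equation}\label{sec:transformed}

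In this section, we place the Hessian of the transform in a compact set
on which the transformed equation is elliptic. Fix $\kappa\ge1$ and
$\delta>0$. From now on, constants may depend on $n,k,\kappa,\delta$.
Following \cite{QYZZ}, define polynomials $T_j$ on $\Sym(n)$ by
\begin{equation}\label{eq:T}
 \sum_jT_j(M)t^j=\det\bigl(M+t(I-\kappa M)\bigr)
 =\prod_{i=1}^n\bigl(t+(1-\kappa t)\mu_i(M)\bigr).
\end{equation}
Each $T_j$ is a linear combination of $\sigma_0,\dots,\sigma_n$. Directly
from \eqref{eq:T},
\begin{equation}\label{eq:Trules}
 T_j(0_r\oplus B)=T_{j-r}(B),\qquad\text{and}\qquad
 T_j(B)=\det B\,\sigma_j(B^{-1}-\kappa I)\quad\text{if }B>0.
\end{equation}
For $1\le k\le n$, set
\[
 \Sigma_{n,k}=\bigl\{M\in\Sym(n):\ 0\le M\le I,\ \ \mu_k(M)\ge\delta,\ \
 T_0(M)\le\dots\le T_{k-1}(M)=T_k(M)\bigr\}.
\]
This set is compact and invariant under orthogonal conjugation. By
\eqref{eq:Trules} and $\sigma_0=1$,
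\begin{align}
 0_r\oplus B\in\Sigma_{n,k}
 &\ \Longrightarrow\ r<k\ \text{ and }\ B\in\Sigma_{n-r,k-r},
 \label{eq:slice}\\
 B\in\Sigma_{n,k},\ B>0
 &\ \Longrightarrow\ B^{-1}-\kappa I\in\Gamma_k^n\ \text{ and }\
 F_{n,k}(B^{-1}-\kappa I)=1.\label{eq:back}
\end{align}

\begin{lemma}\label{lem:legendre}
Let $u$ be as in Theorem~\ref{thm:main} with $l=k-1$. Then the function
$w$ in \eqref{eq:legendre} is smooth on $\R^n$, and
$D^2w\in\Sigma_{n,k}$ for $\kappa=K+1$ and some $\delta=\delta(n,k,K)>0$.
\end{lemma}

\begin{proof}
Since $D^2u+\kappa I\ge I$, the map $x\mapsto y=Du(x)+\kappa x$ is a
diffeomorphism of $\R^n$ with inverse $Dw$. Hence
$0<D^2w(y)=(D^2u(x)+\kappa I)^{-1}\le I$. By \eqref{eq:newton}, the
ratios $\sigma_j(D^2u)/\sigma_{j-1}(D^2u)$ decrease in $j$ for
$1\le j\le k$, and the last one equals $1$. With \eqref{eq:Trules}, this
gives the conditions on the $T_j$.

To bound $\mu_k$, we compare with $A_L=LI_k\oplus(-KI_{n-k})$, as in
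\cite[Lemma~3.1]{QYZZ}. Since $A_L/L\to I_k\oplus0_{n-k}\in\Gamma_k^n$ as
$L\to\infty$, we can fix $L>0$ with $A_L\in\Gamma_k^n$ and
$F_{n,k}(A_L)>1$. If $D^2u$ had $k$ eigenvalues at least $L$ at some
point, then $D^2u\ge A_L$ there after a rotation, forcing
$F_{n,k}(D^2u)>1$. So we may take $\delta=(L+\kappa)^{-1}$.
\end{proof}

We use two forms of the transformed operator,
\[
 P=T_{k-1}-T_k,\qquad H=P/T_{k-1}.
\]
The first has divergence structure, and the second retains the concavity
of the quotient in the form \eqref{eq:inverse} below.

\begin{lemma}\label{lem:operator}
On $\Sigma_{n,k}$ we have $T_{k-1}>0$, and the eigenvalues of $DP$ and
$DH$ lie between two positive constants. Let
$M=\diag(\mu_1,\dots,\mu_n)=0_r\oplus B\in\Sigma_{n,k}$, where $r\ge0$
and $B>0$. Then every symmetric matrix $Y=0_r\oplus Y'$ satisfies
\begin{equation}\label{eq:inverse}
 -D^2H(M)[Y,Y]\le2\sum_{i,j>r}H^{ii}(M)\frac{Y_{ij}^2}{\mu_j}.
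\end{equation}
\end{lemma}

\begin{proof}
Up to a rotation, every $M\in\Sigma_{n,k}$ has the stated form. Put
$p=k-r$ and $A=B^{-1}-\kappa I$. By \eqref{eq:slice} and \eqref{eq:back},
we have $p\ge1$, $A\in\Gamma_p^{n-r}$ and $\sigma_p(A)=\sigma_{p-1}(A)$.
Thus $T_{k-1}(M)=\det B\,\sigma_{p-1}(A)>0$, and
\begin{equation}\label{eq:Hslice}
 H(0_r\oplus N)=1-F_{n-r,p}(N^{-1}-\kappa I)\qquad\text{for $N$ near $B$}.
\end{equation}

The matrix $DP(M)=T_{k-1}(M)DH(M)$ is diagonal. Its diagonal entries with
$i>r$ are positive by \eqref{eq:Hslice} and $DF_{n-r,p}(A)>0$. For
$i\le r$, differentiating \eqref{eq:T} in $\mu_i$ at $\mu_i=0$ multiplies
the product by $(1-\kappa t)/t$. So $T_j^{ii}=T_{j+1}-\kappa T_j$ at $M$,
and
\[
 P^{ii}(M)=T_k(M)-T_{k+1}(M)
 =\det B\,\bigl(\sigma_p(A)-\sigma_{p+1}(A)\bigr)>0
\]
by \eqref{eq:newton}. The uniform bounds follow because $\Sigma_{n,k}$ is
compact.

Finally, consider
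\[
 N_t=(B^{-1}-tB^{-1}Y'B^{-1})^{-1}=B+tY'+t^2Y'B^{-1}Y'+O(t^3).
\]
By \eqref{eq:Hslice} and the concavity of $F_{n-r,p}$, the function
$t\mapsto H(0_r\oplus N_t)$ is convex near $0$. The nonnegativity of its
second derivative at $0$ is \eqref{eq:inverse}.
\end{proof}

\section{Rescaled limits and partial regularity}\label{sec:limits}

In this section, we introduce the class in which the induction takes
place, and draw two consequences from its divergence structure.

\begin{definition}
Let $\cS_{n,k}$ be the set of $w\in C^{1,1}_{\mathrm{loc}}(\R^n)$ with
$D^2w\in\Sigma_{n,k}$ almost everywhere. A point is regular for $w$ if
$w$ is smooth near it, and singular otherwise.
\end{definition}

Every $w\in\cS_{n,k}$ is convex and has a $1$-Lipschitz gradient. The
class is invariant under rotations and under the rescalings
\[
 w_{z,r}(y)=\frac{w(z+ry)-w(z)-rDw(z)\cdot y}{r^2},
 \qquad z\in\R^n,\quad r>0.
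\]

\begin{lemma}\label{lem:linear}
Let $w\in\cS_{n,k}$ and let $\ell:\R^n\to\R^n$ be affine. Then each
component $f$ of $Dw-\ell$ is a weak solution of the uniformly elliptic
equation $\partial_i\bigl(P^{ij}(D^2w)f_j\bigr)=0$.
\end{lemma}

\begin{proof}
Since $P$ is a linear combination of the $\sigma_m$, smooth functions $v$
satisfy
\[
 \partial_i\bigl(P^{ij}(D^2v)\bigr)=0,\qquad
 \partial_i\bigl(P^{ij}(D^2v)v_{sj}\bigr)=\partial_s\bigl(P(D^2v)\bigr)
 \quad(1\le s\le n).
\]
Apply this to mollifications of $w$, whose Hessians converge to $D^2w$
boundedly and almost everywhere. Both identities then hold for $w$ in
distributions, and $P(D^2w)=0$. Uniform ellipticity comes from
Lemma~\ref{lem:operator}.
\end{proof}

\begin{lemma}\label{lem:compact}
Every sequence $w_j\in\cS_{n,k}$ with $w_j(0)=0$ and $Dw_j(0)=0$ has a
subsequence converging in $C^1_{\mathrm{loc}}$ to some $W\in\cS_{n,k}$.
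\end{lemma}

\begin{proof}
The Arzel\`a--Ascoli theorem gives a limit $W$ with Lipschitz gradient.
Let $DW$ be differentiable at $z$, with derivative $M$. By
Lemma~\ref{lem:linear} and \eqref{eq:DGNM},
\[
 \dist(M,\Sigma_{n,k})\le C\|D^2(w_j)_{z,r}-M\|_{L^2(B_{1/2})}
 \le C\sup_{y\in B_1}|D(w_j)_{z,r}(y)-My|.
\]
Letting $j\to\infty$ and then $r\to0$ gives $M\in\Sigma_{n,k}$.
\end{proof}

We measure the distance to the quadratics by
\[
 E(w)=\min_{\ell\text{ affine}}\ \sup_{B_1}|Dw-\ell|,
 \qquad\text{so that}\qquad
 E(w_{z,r})=\frac1r\min_{\ell\text{ affine}}\ \sup_{B_r(z)}|Dw-\ell|.
\]
The functional $E$ vanishes on quadratics and is continuous under
$C^1_{\mathrm{loc}}$ convergence. In particular, $E(w_{z,r})$ is
continuous in $r>0$. It tends to $0$ as $r\to0$ if $Dw$ is differentiable
at $z$. The next lemma plays the role of Savin's theorem. Its proof is
the standard blow-up argument of partial regularity theory; compare
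\cite{Evans}.

\begin{lemma}\label{lem:eps}
There are $\eps,\alpha,C>0$ such that every $w\in\cS_{n,k}$ has the
following properties.
\begin{enumerate}
\item[(a)] If $E(w)\le\eps$, then $w$ is smooth in $B_{1/2}$ and
 $[D^2w]_{C^\alpha(B_{1/2})}\le C$.
\item[(b)] If $z$ is singular, then $E(w_{z,r})>\eps$ for all $r>0$.
 Almost every point is regular.
\item[(c)] If $w$ is not quadratic and $z\in\R^n$, then
 $E(w_{z,r})>\eps$ for all large $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M\in\Sigma_{n,k}$, and let $f:B_{1/2}\to\R^n$ with $|f|\le1$ solve
the constant coefficient equation $P^{ij}(M)f_{ij}=0$. By interior
derivative estimates, there is $\tau\in(0,1/4)$, independent of $M$ and
$f$, such that
\begin{equation}\label{eq:harmonic}
 \sup_{y\in B_\tau}|f(y)-f(0)-Df(0)y|\le\tau/4.
\end{equation}
We claim that, for some $\eps>0$ and all $w\in\cS_{n,k}$,
\begin{equation}\label{eq:decay}
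 E(w)\le2\eps\quad\Longrightarrow\quad E(w_{0,\tau})\le\tfrac12E(w).
\end{equation}

Otherwise there are $w_m\in\cS_{n,k}$ with $0<\eps_m:=E(w_m)\to0$ and
$E((w_m)_{0,\tau})>\eps_m/2$. Let $\ell_m$ attain the minimum in
$E(w_m)$, and put $f_m=(Dw_m-\ell_m)/\eps_m$, so that $|f_m|\le1$ in
$B_1$. By Lemma~\ref{lem:linear} and \eqref{eq:DGNM}, a subsequence
converges to some $f$, uniformly on $B_{1/2}$ and weakly in
$H^1(B_{1/2})$. Also,
\[
 \|D^2w_m-D\ell_m\|_{L^2(B_{1/2})}=\eps_m\|Df_m\|_{L^2(B_{1/2})}\to0.
\]
The matrices $D\ell_m$ are constant. Along a further subsequence,
$D^2w_m$ therefore converges in $L^2(B_{1/2})$ to a constant
$M\in\Sigma_{n,k}$, and $DP(D^2w_m)\to DP(M)$ in $L^2(B_{1/2})$. Passing
to the limit in the weak equation for $f_m$ gives $P^{ij}(M)f_{ij}=0$.
Now \eqref{eq:harmonic} yields
$E((w_m)_{0,\tau})\le(\frac14+o(1))\eps_m$, a contradiction. This proves
\eqref{eq:decay}.

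Suppose that $E(w)\le\eps$. For $z\in B_{1/2}$ we have
$E(w_{z,1/2})\le2\eps$. Iterating \eqref{eq:decay}, and defining $\alpha$
by $\tau^\alpha=1/2$, we get
\[
 \min_{\ell\text{ affine}}\ \sup_{B_r(z)}|Dw-\ell|\le Cr^{1+\alpha}
 \qquad(z\in B_{1/2},\ 0<r\le1/2).
\]
By Campanato's characterization of H\"older spaces, $Dw$ is
$C^{1,\alpha}$ in $B_{1/2}$, with the bound in (a). So $P(D^2w)=0$ holds
classically there, with $DP(D^2w)>0$, and $w$ is smooth by Schauder
theory.

Part (b) follows from (a) applied to $w_{z,r}$, and from Rademacher's
theorem for $Dw$. For (c), if $E(w_{z,r})\le\eps$ along a sequence
$r\to\infty$, then $[D^2w]_{C^\alpha(B_{r/2}(z))}\le Cr^{-\alpha}$ along
that sequence, and $D^2w$ is constant.
\end{proof}

\section{Positivity of the Hessian at regular points}\label{sec:positive}

In this section, we show that rigidity at order $k-1$ prevents a
nonquadratic solution of order $k$ from degenerating at a regular point.
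We begin with the simplest case of the constant rank theorem of
Caffarelli--Guan--Ma \cite{CGM} and Bian--Guan \cite{BG}. We include a
proof by the viscosity method of \cite{BIS,OY}, with the contact
computation of \cite[Lemma~5]{BCD}.

\begin{lemma}\label{lem:rank}
Let $w\in\cS_{n,k}$ be smooth in a connected open set $\Omega$. Then
either $D^2w>0$ throughout $\Omega$, or $\det D^2w\equiv0$ in $\Omega$.
\end{lemma}

\begin{proof}
Let $\varphi$ touch $q=\mu_1(D^2w)\ge0$ from below at $z\in\Omega$.
Rotate so that $D^2w(z)$ is diagonal with entries
$\mu_1\le\dots\le\mu_n$, and let $m$ be the multiplicity of $\mu_1$. The
matrix function $N=D^2w-\varphi I$ is nonnegative near $z$, and $N(z)$
annihilates $e_1,\dots,e_m$. For $\xi$ in their span, $\xi^TN\xi$ has a
minimum at $z$. By polarization, at $z$,
\begin{equation}\label{eq:first}
 w_{abi}=\delta_{ab}\varphi_i\qquad(a,b\le m,\ 1\le i\le n).
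\end{equation}
Fix $i$ and put $\xi(t)=e_1-t\sum_{j>m}\mu_j^{-1}w_{1ij}(z)e_j$. The
function $\xi(t)^TN(z+te_i)\xi(t)$ is nonnegative and vanishes at $t=0$.
Its second derivative there gives
\[
 0\le w_{11ii}-\varphi_{ii}-4\sum_{j>m}\frac{w_{1ij}^2}{\mu_j}
 +2\sum_{j>m}(\mu_j-\mu_1)\frac{w_{1ij}^2}{\mu_j^2}.
\]
Since $\mu_1\ge0$, it follows that
\begin{equation}\label{eq:second}
 \varphi_{ii}\le w_{11ii}-2\sum_{j>m}\frac{w_{1ij}^2}{\mu_j}.
\end{equation}

Let $X=(w_{1ij}(z))_{i,j}$, and let $Y$ be $X$ with its first $m$ rows
and columns replaced by zeros. Then $|X-Y|\le2|D\varphi|$ by
\eqref{eq:first}. Inequality \eqref{eq:inverse} applies to $Y$, since
$\dim\ker D^2w(z)\le m$. Differentiating $H(D^2w)=0$ twice gives
$\sum_iH^{ii}w_{11ii}=-D^2H[X,X]$ at $z$. Hence \eqref{eq:second} and
\eqref{eq:inverse} yield
\begin{align*}
 \sum_iH^{ii}\varphi_{ii}
 &\le-D^2H[X,X]-2\sum_{i,j>m}H^{ii}\frac{Y_{ij}^2}{\mu_j}\\
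 &\le D^2H[Y,Y]-D^2H[X,X]\le C|D^3w|\,|D\varphi|.
\end{align*}
The conclusion follows from Lemma~\ref{lem:hopf}.
\end{proof}

The induction hypothesis enters only through the next lemma, a variant of
the splitting argument in \cite[Lemma~5.2]{QYZZ}.

\begin{lemma}\label{lem:ray}
Let $k\ge2$, and assume that all members of $\cS_{n-1,k-1}$ are
quadratic. If $w\in\cS_{n,k}$ is nonnegative and vanishes on a ray from
the origin, then $w$ is quadratic.
\end{lemma}

\begin{proof}
We may take the ray to be $\{te_1:t\ge0\}$. For every $y$, convexity
gives
\[
 0=w(te_1)\ge w(y)+Dw(y)\cdot(te_1-y).
\]
Letting $t\to\infty$, we find $\partial_1w\le0$ on $\R^n$. Since
$Dw(0)=0$, Lemmas~\ref{lem:linear} and \ref{lem:DGNM} give
$\partial_1w\equiv0$. Thus $w=V(y_2,\dots,y_n)$, and $V\in\cS_{n-1,k-1}$
by \eqref{eq:slice}.
\end{proof}

\begin{lemma}\label{lem:positive}
Let $k\ge2$, and assume that all members of $\cS_{n-1,k-1}$ are
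quadratic. If $w\in\cS_{n,k}$ is not quadratic, then $D^2w>0$ at every
regular point.
\end{lemma}

\begin{proof}
We may assume that the regular point is the origin, and that $w(0)=0$ and
$Dw(0)=0$. Then $w\ge0$. By Lemma~\ref{lem:ray}, the closed convex set
$Z=\{w=0\}$ contains no ray from the origin. Hence $Z$ is compact.

Suppose that $z\in Z$ is singular, so that $z\ne0$. Since $w(z)=0$ and
$Dw(z)=0$, the function $w_{z,r}\ge0$ vanishes on the segment from $0$ to
$-z/r$. By Lemma~\ref{lem:compact}, these functions converge along a
sequence $r\to0$ to a nonnegative $W\in\cS_{n,k}$ that vanishes on
$\{-tz:t\ge0\}$. Lemma~\ref{lem:ray} shows that $W$ is quadratic, whereas
$E(W)\ge\eps$ by Lemma~\ref{lem:eps}(b). So all points of $Z$ are
regular.

It follows that $w$ is smooth on the bounded convex set
$\Omega=\{y:\dist(y,Z)<\rho\}$ for some $\rho>0$. Since $w>0$ on
$\partial\Omega$ and $w(0)=0$, the function $w(y)-p\cdot y$ has an
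interior minimum in $\Omega$ for all small $p\in\R^n$. Thus $Dw(\Omega)$
contains a ball, and the area formula gives $\int_\Omega\det D^2w>0$. By
Lemma~\ref{lem:rank}, $D^2w>0$ in $\Omega$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

In this section, we make the positivity in Lemma~\ref{lem:positive}
uniform and complete the induction. We first treat uniformly convex
solutions, for which the transform can be undone.

\begin{lemma}\label{lem:uniform}
If $w\in\cS_{n,k}$ and $D^2w\ge cI$ almost everywhere for some $c>0$,
then $w$ is quadratic.
\end{lemma}

\begin{proof}
The map $Dw$ is a bi-Lipschitz homeomorphism of $\R^n$ with inverse
$Dw^*$, and so it preserves null sets. Hence $u=w^*-\kappa|x|^2/2$ has a
Lipschitz gradient, and $D^2u$ lies almost everywhere in the compact set
\[
 \mathcal K=\{B^{-1}-\kappa I:B\in\Sigma_{n,k},\ B\ge cI\}.
\]
By \eqref{eq:back}, $\mathcal K\subset\Gamma_k^n$ and $F_{n,k}=1$ on
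$\mathcal K$. The operator
\[
 G(N)=\min_{A\in\mathcal K}DF_{n,k}(A)[N],\qquad N\in\Sym(n),
\]
is therefore concave and uniformly elliptic. For $A,N\in\mathcal K$,
concavity and homogeneity give $DF_{n,k}(A)[N]\ge F_{n,k}(N)=1$, with
equality if $A=N$. So $G(D^2u)=1$ almost everywhere. By
Lemma~\ref{lem:EK}, $u$ is quadratic, and then so is $w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $l=k-2$, we follow \cite{QY,QYZZ} and put $U(x,t)=u(x)+t^2/2$. Then
$\sigma_j(D^2U)=\sigma_j(D^2u)+\sigma_{j-1}(D^2u)$. Hence
$D^2U\in\Gamma_k^{n+1}$, $F_{n+1,k}(D^2U)=1$ and $D^2U\ge-KI$. We may
thus assume that $l=k-1$. If the transform \eqref{eq:legendre} is
quadratic, so is $u$. By Lemma~\ref{lem:legendre}, it suffices to prove
the following statement for fixed $\kappa$ and $\delta$:
\[
 \text{for all $n\ge k\ge1$, every $w\in\cS_{n,k}$ is quadratic.}
\]

We use induction on $k$. For $k=1$, the definition of $\Sigma_{n,1}$
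gives $D^2w\ge\delta I$ almost everywhere, and Lemma~\ref{lem:uniform}
applies.

Let $k\ge2$, assume the statement for $k-1$, and suppose that
$w\in\cS_{n,k}$ is not quadratic. Since almost every point is regular,
Lemma~\ref{lem:uniform} shows that there are regular points $z_j$ with
\begin{equation}\label{eq:degenerate}
 \mu_1\bigl(D^2w(z_j)\bigr)\to0.
\end{equation}
The continuous function $r\mapsto E(w_{z_j,r})$ tends to $0$ as $r\to0$,
and exceeds $\eps$ for large $r$ by Lemma~\ref{lem:eps}(c). Choose
$r_j>0$ so that
\[
 w_j=w_{z_j,r_j}\qquad\text{satisfies}\qquad E(w_j)=\eps.
\]
By Lemma~\ref{lem:compact}, a subsequence converges in
$C^1_{\mathrm{loc}}$ to some $W\in\cS_{n,k}$, and $E(W)=\eps$. Thus $W$
is not quadratic, and the origin is regular for $W$ by
Lemma~\ref{lem:eps}(a). Lemma~\ref{lem:positive} gives $D^2W(0)>0$.

Lemma~\ref{lem:eps}(a) also shows that the bounded functions $D^2w_j$ are
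equicontinuous in $B_{1/2}$. Along the subsequence, therefore,
\[
 D^2w(z_j)=D^2w_j(0)\to D^2W(0)>0.
\]
This contradicts \eqref{eq:degenerate}, and the theorem follows.
\end{proof}

\end{document}
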